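# DIFFUSIONS OBSERVED AT ARBITRARY STOPPING TIMES: IDENTIFICATION, ESTIMATION AND EFFICIENCY

Claude

*Autonomous unpublished manuscript*

We study an ergodic diffusion observed at stopping times that may depend on its path in an unknown way and that do not become dense. For scalar diffusions with regular tails, we prove that the drift and diffusion functions are identified under every scheme with bounded gaps if and only if the process has a natural boundary. For mean-reverting parametric models with such a boundary, we construct one estimator that is $\sqrt T$-consistent uniformly over all these schemes, and confidence sets that are valid in finite samples. When sampling has an unknown state-dependent intensity, we find the semiparametric efficiency bound and estimators that come arbitrarily close to it. We also compute the cost of not assuming exogenous sampling, and extend identification to a class of nonreversible multivariate diffusions.

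**1. Introduction.** A price is recorded when somebody trades, and people trade because the price has moved. The times at which a continuous-time process is observed therefore often depend on its unobserved path, through a mechanism about which little is known.

Existing inference for diffusions at a fixed sampling frequency either excludes this dependence or models it. Aït-Sahalia and Mykland (2003, 2004) measure the effect of random sampling when each interval is drawn independently of the movement of the process during that interval. Independent intervals are also assumed in the spectral methods of Hansen, Scheinkman and Touzi (1998) and Chorowski and Trabs (2016). Duffie and Glynn (2004) let the sampling intensity depend on the current state, but make it part of the parametric model. General stopping times have been treated when the intervals shrink to zero, so that quadratic variation becomes available [see Fukasawa (2010) and Li, Mykland, Renault, Zhang and Zheng (2014)]. To our knowledge, it has not been known whether a diffusion can be learned at a fixed frequency when the sampling mechanism is left unspecified.

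We consider the process

$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t, \tag{1}$$

observed at stopping times $0=\tau_0<\tau_1<\cdots$ in $[0,T]$. The rule that generates these times may use the whole past of $X$ and outside information. It may change over time, and it may be designed to mislead. We ask only that each observation be taken by some deadline.

The answer depends on Feller's classification of the boundaries. If one boundary is natural, as for the Ornstein–Uhlenbeck and square-root processes, no scheme with bounded gaps can make the diffusion look like another. If both are entrance boundaries, as for the drift $-x^3$ with constant $\sigma$, even the speed of the process is not identified. In the first case we go on to obtain the parametric rate uniformly over schemes, asymptotic normality and the efficiency bound.

Our estimating functions are martingale estimating functions in the sense of Bibby and Sørensen (1995) and Kessler and Sørensen (1999). They are built from solutions of the backward equation, so optional stopping keeps them unbiased. The difficulty is to show that no sampling rule can make them unbiased at a wrong parameter as well, even to first order. We do this with the increasing eigenfunction of the generator, which gives a true martingale exactly when the boundary is natural [Urusov and Zervos (2017)]. Positive eigenfunctions are used for a different identification problem by Hansen and Scheinkman (2009). The description of stopping distributions in Section 6.5 is the easy half of the theorem of Rost (1971).

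Section 2 gives the assumptions and the estimating function, and Section 3 states the main results. Section 4 works out the Ornstein–Uhlenbeck case, and Section 5 treats several dimensions. The proofs are in Section 6, and Section 7 lists what remains open.

## 2. The model and the sampling schemes.

2.1. *The diffusion.* The state space is $\mathcal S=(\underline x,\bar x)$. The process $W$ is a Brownian motion for a filtration $(\mathcal F_t)$, which may be much larger than that of $X$. We write $Af=\mu f'+\frac12\sigma^2f''$ for the generator, $P_t$ for the semigroup, $G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$ for the resolvent and $H_y$ for the hitting time of $y$. Let $s$ be the scale density, so that $s'/s=-2\mu/\sigma^2$. Let $S(x)=\int_{x_0}^x s$ for a fixed $x_0\in\mathcal S$, and put $\pi=2/(\sigma^2s)$. Then $Af=(f'/s)'/\pi$.

We need to exclude coefficients that oscillate indefinitely at a boundary. A *Hardy field* at an endpoint is a field of germs of real functions that is closed under differentiation. Each of its elements is eventually monotone, and eventually positive, negative or zero. At each endpoint we fix one Hardy field containing the constants and $x$. The standard choice consists of all functions built from $x$ by arithmetic operations, exponentials and logarithms. We use one fact about these fields:

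(H) A solution of $y'=F(y)$, where $F$ is a polynomial with coefficients in a Hardy field, belongs to a larger Hardy field.

This is contained in Theorem 2 of Rosenlicht (1983). A finite endpoint is reduced to an infinite one by a change of variable.

ASSUMPTION 1.

1. *Smoothness*: $\mu$ and $\sigma$ are continuously differentiable, and $\sigma>0$.
2. *Ergodicity*: $S(\underline x)=-\infty$, $S(\bar x)=+\infty$ and $\pi$ is integrable. We normalize $s$ so that $\pi$ is a probability density.
3. *Regular tails*: At each endpoint, the germs of $\mu$ and $\sigma^2$ belong to the fixed Hardy field.

Part 3 places no restriction on the coefficients in any compact set. A boundary is *natural* if $|S|\pi$ is not integrable near it, and *entrance* otherwise.

For $\lambda>0$, let $\psi=\psi_\lambda$ be the positive increasing solution of $A\psi=\lambda\psi$, which is unique up to a factor, and let $w_\lambda=\psi'/\psi$. We have $\psi(y)/\psi(x)=E_y[e^{-\lambda H_x}]$ for $y<x$, and

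$$\psi'(x)=\lambda s(x)\int_{\underline x}^x\psi\pi,\qquad w_\lambda'=-w_\lambda^2+\frac{2(\lambda-\mu w_\lambda)}{\sigma^2} \tag{2}$$

[see Borodin and Salminen (2002), Chapter II]. In particular,

$$\frac{w_\lambda(x)}{\lambda}=s(x)\int_{\underline x}^xE_y[e^{-\lambda H_x}]\,\pi(y)\,dy\quad\text{is strictly decreasing in }\lambda. \tag{3}$$

If $\bar x$ is natural, then for all $t$ and $z$,

$$P_t\psi=e^{\lambda t}\psi,\qquad \int^{\bar x}\psi\pi=\infty,\qquad \lim_{x\to\bar x}P_x(H_z\le t)=0. \tag{4}$$

The first statement is the theorem of Urusov and Zervos (2017). The second holds because $\psi'\ge cs$ near $\bar x$ for some $c>0$. The third is a classical property of natural boundaries.

2.2. *The observation times.* Put $Y_n=X_{\tau_n}$, $\Delta_n=\tau_n-\tau_{n-1}$ and $Z_n=(Y_{n-1},\Delta_n,Y_n)$. Let $N_T$ be the number of $\tau_n$ in $(0,T]$.

ASSUMPTION 2. The $\tau_n$ are strictly increasing $(\mathcal F_t)$-stopping times with $\tau_n\to\infty$. For each $n$ we have $\Delta_n\le D_n$, where $D_n$ is finite and $\mathcal F_{\tau_{n-1}}$-measurable.

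The deadline $D_n$ need not be observed. We say that the gaps are *bounded* if $D_n$ is a constant. Assumption 2 covers:

- the scheme of Aït-Sahalia and Mykland (2004), with $D_n=\Delta_n$;
- sampling at a state-dependent intensity bounded away from zero, since such times can be constructed to contain an independent Poisson process, which we place in $\mathcal F_0$;
- any rule triggered by the path, provided that it has a time-out.

The deadline cannot simply be dropped. Suppose that $X$ is recorded only on reaching a new point of a lattice. Then $X$ and $\Phi(X)$ give the same data for every increasing diffeomorphism $\Phi$ that fixes the lattice.

Two diffusions are *confounded* if each has a scheme satisfying Assumption 2 such that the two sequences $(\tau_n,Y_n)_{n\ge0}$ have the same law. The two schemes may be different.

2.3. *Parametric models and the estimating function.* For estimation, the coefficients depend on a parameter $\beta$ in a compact convex set $B\subset\mathbb R^d$. The true value is $\beta_0$, and a dot denotes differentiation in $\beta$.

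ASSUMPTION 3. We have $\bar x=+\infty$, and Assumption 1 holds for every $\beta$. The functions $\mu$, $\sigma^2$ and their first derivatives in $\beta$ are jointly continuous, with germs at $+\infty$ in the fixed Hardy field. There are a constant $C$, points $x_-<x_+$ with $x_+\ge1$, and a continuous function $b>0$ such that the following hold for all $\beta$:

1. *Mean reversion*: On $(\underline x,x_-]$, $b$ is nonincreasing and $\mu\ge b$. On $[x_+,\infty)$, $b$ is nondecreasing and $\mu\le-b$. Everywhere, $|\mu|+|\dot\mu|\le Cb$ and $|\partial_\beta\log\sigma^2|\le C$.
2. *Growth*: For $x\ge x_+$, we have $b\le Cx$, $\sigma^2\ge1/C$ and $|\partial_x\sigma^2|\le Cx$.
3. *Parametrization*: Different values of $\beta$ give different pairs $(\mu,\sigma^2)$, and no derivative of this pair in a nonzero direction vanishes identically.

These conditions make $+\infty$ natural (Lemma 3). They cover the Ornstein–Uhlenbeck process, the square-root process with inaccessible origin, and linear mean reversion with volatility proportional to $x^\gamma$ for a known $\gamma\in(1/2,1]$.

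Choose linearly independent functions $g_1,g_2,\ldots\in C_c^1(\mathcal S)$ such that every element of $C_c^1(\mathcal S)$ is a $C^1$ limit of linear combinations of them, with supports in a common compact set. Put $f_i(x)=\int_{x_0}^xg_i$. For gaps bounded by $D$, define

$$h_{ik}(x,t,y;\beta)=c_{ik}\,g_k(x)\{P^\beta_{D-t}f_i(y)-P^\beta_Df_i(x)\}. \tag{5}$$

List these functions as $h=(h_1,h_2,\ldots)$. By Lemma 3, we can choose the constants $c_{ik}>0$ so that $\sum_j(\sup|h_j|^2+\sup|\dot h_j|^2)\le1$. Optional stopping gives, under every scheme with gaps at most $D$,

$$E[h(Z_n;\beta_0)\mid\mathcal F_{\tau_{n-1}}]=0. \tag{6}$$

## 3. General results.

3.1. *Identification.* The first two theorems are nonparametric.

THEOREM 1 (Natural boundaries). *Let two diffusions satisfy Assumption 1, with $\bar x$ natural for the first. Suppose that they are confounded, and that either the gaps are bounded or $\bar x$ is also natural for the second. Then $\mu_1=\mu_2$ and $\sigma_1=\sigma_2$.*

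The same holds for $\underline x$ by reflection.

THEOREM 2 (Entrance boundaries). *Let Assumption 1 hold with two entrance boundaries. For every $c>0$ and all sufficiently large $\Delta$, the diffusions $(\mu,\sigma)$ and $(c\mu,\sqrt c\,\sigma)$ are confounded by schemes whose gaps equal $\Delta$ or $2\Delta$. Under both schemes, each gap takes these two values with probability $1/2$, independently of all earlier observations.*

So the failure can occur for data on a regular grid, with never two consecutive values missing, and with gaps that look like coin tosses. Together the theorems give a complete classification.

COROLLARY 1. *Within the class defined by Assumption 1, a diffusion is identified under all schemes with bounded gaps if and only if at least one of its boundaries is natural.*

3.2. *An estimator that works under every scheme.* Suppose that the gaps are bounded by a known $D_0$. Fix $\delta>0$ and discard every observation that comes less than $\delta$ after the last one retained. The retained times are stopping times with gaps in $[\delta,D]$, where $D=D_0+\delta$. It is therefore enough to consider the class $\mathcal R$ of all schemes with gaps in $[\delta,D]$. With the norm of $\ell^2$, define

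$$Q_T(\beta)=\Big\|\sum_{n\le N_T}h(Z_n;\beta)\Big\|^2,\qquad \mathcal C_T=\Big\{\beta\in B: Q_T(\beta)\le\frac{T}{\delta\alpha}\Big\},$$

where $0<\alpha<1$. Let $\tilde\beta_T$ be a measurable minimizer of $Q_T$.

THEOREM 3 (Uniform parametric rate). *Under Assumption 3, for every $\beta_0\in B$ and every law of $X_0$,*

$$\lim_{M\to\infty}\ \limsup_{T\to\infty}\ \sup_{\mathcal R}\ P\big(\sqrt T\,|\tilde\beta_T-\beta_0|>M\big)=0. \tag{7}$$

*Moreover, $P(\beta_0\in\mathcal C_T)\ge1-\alpha$ for every $T$ and every scheme in $\mathcal R$. The diameter of $\mathcal C_T$ is $O_p(T^{-1/2})$, uniformly over $\mathcal R$.*

The bound $D$ may be arbitrarily large, and the scheme need not be stationary or Markov.

3.3. *The asymptotic variance.* We now use all the observations, with gaps in $(0,D]$. Call a scheme *stable* if the empirical law of $Z_1,\ldots,Z_n$ converges weakly, almost surely, to a nonrandom probability $\nu$ on $\mathcal S\times(0,D]\times\mathcal S$. Write $E[\Delta]=\int t\,d\nu$. For $h^{(m)}=(h_1,\ldots,h_m)'$ evaluated at $\beta_0$, put

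$$\Gamma_m=\int\dot h^{(m)}d\nu,\qquad \Sigma_m=\int h^{(m)}h^{(m)\prime}d\nu,\qquad I_m=\Gamma_m'\Sigma_m^{-1}\Gamma_m .$$

Let $\tilde\beta_T$ be the estimator of Theorem 3, computed from thinned data. Let $\bar h$, $\hat\Gamma$ and $\hat\Sigma$ be the sample averages of $h^{(m)}$, $\dot h^{(m)}$ and $h^{(m)}h^{(m)\prime}$ at $\tilde\beta_T$, and set

$$\hat\beta_{T,m}=\tilde\beta_T-(\hat\Gamma'\hat\Sigma^{-1}\hat\Gamma)^{-1}\hat\Gamma'\hat\Sigma^{-1}\bar h .$$

THEOREM 4 (Asymptotic normality). *Let Assumption 3 hold with $\beta_0$ interior to $B$, and let the scheme be stable with every $\Sigma_m$ nonsingular. For all large $m$, the matrix $I_m$ is nonsingular and $\sqrt T(\hat\beta_{T,m}-\beta_0)$ converges in law to $N(0,\Omega_m)$, where $\Omega_m=E[\Delta]I_m^{-1}$. The matrices $\Omega_m$ decrease to a limit $\Omega_*$.*

3.4. *The efficiency bound.* The limit $\Omega_*$ cannot be improved, even if the scheme is known to have the following simple form.

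ASSUMPTION 4.

1. After an observation equal to $x$, the next one arrives at elapsed time $t<D$ with intensity $\rho(x,t,y)$, where $y$ is the current state. If none has arrived by time $D$, it is taken then. The function $\rho$ is bounded, measurable and otherwise unknown. The sequence $(Z_n)$ is stationary and ergodic.
2. For some $\Lambda>\sup\rho$, consider observing $X$ at the points of an independent Poisson process of rate $\Lambda$ in $(0,D)$, and at $D$. The law of these data given $X_0=x$ is differentiable in quadratic mean at $\beta_0$, with $x$ integrated against the law of $Y_0$.

Part 2 is the usual regularity of the likelihood under exogenous sampling. Regularity of an estimator refers below to the submodels $(\beta,\rho(1+u'a))$, where $a(x,t,y)$ is a bounded vector function, $u$ is near zero and the law of $Y_0$ is held fixed.

THEOREM 5 (Efficiency). *Under Assumptions 3 and 4, with $\beta_0$ interior, Theorem 4 applies and the estimators $\hat\beta_{T,m}$ are regular. For every regular estimator $\check\beta_T$, the limit law of $\sqrt T(\check\beta_T-\beta_0)$ is the convolution of $N(0,\Omega_*)$ with some probability law. The efficient score is the projection of the score for $\beta$ on the closure $\mathcal M$, in $L^2(\nu)$, of the functions*

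$$P_{D-t}f(x,\cdot)(y)-P_Df(x,\cdot)(x),\qquad E\big[P_Df^2(Y_0,\cdot)(Y_0)\big]<\infty. \tag{8}$$

Thus, as in Chamberlain (1987), finitely many moment conditions come arbitrarily close to the bound. They do so here without any estimate of $\rho$.

**4. Application: the cost of not assuming exogeneity.** Let $dX_t=-\theta X_t\,dt+\sigma\,dW_t$ be stationary. Suppose that the gaps are in fact i.i.d. and independent of $X$, with a bounded hazard rate before $D$ and the remaining mass at $D$, but that the statistician does not assume this independence.

Put $\eta=e^{2\theta\Delta}-1$, $\gamma=\sigma^2\eta/(2\theta)$ and $\xi=e^{\theta\Delta}Y_1-Y_0$. Given $(Y_0,\Delta)$, the variable $\xi$ is $N(0,\gamma)$. Taking $f$ polynomial in its second argument in (8), we see that $\mathcal M$ is spanned by the Hermite polynomials $\xi,\ \xi^2-\gamma,\ \xi^3-3\gamma\xi,\ldots$, with coefficients that depend on $Y_0$. These polynomials are conditionally orthogonal. The scores are

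$$\ell_{\sigma^2}=\frac{\xi^2-\gamma}{2\sigma^2\gamma},\qquad \ell_\theta=-\frac{\Delta Y_0\xi}{\gamma}+\Big(\frac{2\Delta}{\eta}-\frac1\theta\Big)\frac{\xi^2-\gamma}{2\gamma},$$

so only the first two polynomials matter. Projecting gives the bounds for each parameter when the other is known:

$$\Omega_{*,\sigma^2}=2\sigma^4E[\Delta]\frac{E[\eta^2]}{E[\eta]^2},\qquad \Omega_{*,\theta}=E[\Delta]\left\{\frac{E[\Delta]^2}{E[\eta]}+\frac{E[\eta/\theta-2\Delta]^2}{2E[\eta^2]}\right\}^{-1}.$$

Write $\Delta=\varepsilon\Delta_0$ and $m_k=E[\Delta_0^k]$. Table 1 compares these bounds with the likelihood variances in Table 1 of Aït-Sahalia and Mykland (2004).

TABLE 1. *Asymptotic variances, up to $O(\varepsilon^2)$ for $\sigma^2$ and $O(\varepsilon^3)$ for $\theta$*

| | Exogeneity assumed | Mechanism unknown |
|---|---|---|
| $\sigma^2$ | $2\sigma^4\varepsilon\,m_1$ | $2\sigma^4\varepsilon\,m_2/m_1$ |
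| $\theta$ | $2\theta+\frac23\theta^3\varepsilon^2\,m_3/m_1$ | $2\theta+2\theta^3\varepsilon^2\{\frac43m_3/m_1-(m_2/m_1)^2\}$ |

For the volatility, robustness multiplies the leading term by $m_2/m_1^2$, which is close to 2 for exponential gaps with a distant deadline. For the drift, the cost appears only at order $\varepsilon^2$. Both costs vanish when the gaps are constant.

**5. Extension to multivariate diffusions.** Identification also holds in several dimensions when the behavior at infinity is of Ornstein–Uhlenbeck type. Inside a ball, the drift and the diffusion matrix are arbitrary, and reversibility is not assumed.

THEOREM 6 (Several dimensions). *Let $A_1$ and $A_2$ be elliptic diffusion generators on $\mathbb R^p$, $p\ge2$, with smooth coefficients. Suppose that, outside some ball, $A_i$ equals $A_i^0=\frac12\sigma_i^2\nabla^2-\theta_i\,x\cdot\nabla$ for constants $\theta_i,\sigma_i>0$. If the two diffusions are confounded, then $A_1=A_2$.*

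## 6. Proofs.

Throughout, $C$ denotes a constant that may change from line to line.

6.1. *Two lemmas on the observed sequence.* We say that the samples are *dense* if each nonempty open set contains some $Y_n$ with positive probability.

LEMMA 1. *Under Assumption 2, the samples are dense for the diffusions of Assumption 1 and of Theorem 6.*

PROOF. Let $O$ be open, and let $H$ be the hitting time of a closed ball inside $O$. For some $n$, the event $\{\tau_{n-1}\le H<\tau_n\}$ has positive probability. This event belongs to $\mathcal F_H$, and on it the deadline $\tau_{n-1}+D_n$ is $\mathcal F_H$-measurable. With positive conditional probability, $X$ stays in $O$ from $H$ until that deadline. Then $Y_n\in O$. □

Now let $(\tau_n,Y_n)$ be any random sequence with $\tau_n\uparrow\infty$, and let $(\mathcal G_n)$ be its natural filtration. Call a continuous function $u$ that is bounded below *$\lambda$-balanced* if

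$$E[e^{-\lambda\Delta_n}u(Y_n)\mid\mathcal G_{n-1}]=u(Y_{n-1})\quad\text{for all }n.$$

This property depends only on the law of the sequence. Under Assumption 2, it holds whenever $e^{-\lambda t}u(X_t)$ is a martingale from every starting point. Indeed, given $\mathcal F_{\tau_{n-1}}$, the gap $\Delta_n$ is a bounded stopping time.

LEMMA 2. *Suppose that the samples are dense.*

1. *If $u_1,u_2$ are $\lambda$-balanced, $c\ge0$ and $u_2-cu_1$ is bounded above, then $u_2\le cu_1$.*
2. *If two diffusions satisfy Assumption 1, and their functions $\psi_{1,\lambda},\psi_{2,\lambda}$ are $\lambda$-balanced for $\lambda=1,2$, then they have the same coefficients.*

PROOF. 1. For $N>n$, iteration gives

$$(u_2-cu_1)(Y_n)=E[e^{-\lambda(\tau_N-\tau_n)}(u_2-cu_1)(Y_N)\mid\mathcal G_n]\le CE[e^{-\lambda(\tau_N-\tau_n)}\mid\mathcal G_n].$$

The right side tends to zero as $N\to\infty$. The claim follows by density and continuity.

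2. Fix $\lambda$ and omit it from the notation. By (2) and two applications of (H), $w_1$ and $w_2$ lie in a common Hardy field at $\bar x$. Hence $(\log\psi_2/\psi_1)'=w_2-w_1$ is eventually of one sign or zero, and $\psi_2/\psi_1$ has a limit $c\in[0,\infty]$ at $\bar x$. Exchanging the labels if necessary, assume $c<\infty$.

Since $\psi_2$ is increasing, $\psi_2-c'\psi_1$ is bounded above for every $c'>c$. Part 1 gives $\psi_2\le c\psi_1$, so $c>0$. The same argument with the labels exchanged gives $\psi_1\le\psi_2/c$. Thus $w_1=w_2=w_\lambda$. Subtracting the two Riccati equations in (2) yields

$$\sigma_1^{-2}-\sigma_2^{-2}=\Big(\frac{\mu_1}{\sigma_1^2}-\frac{\mu_2}{\sigma_2^2}\Big)\frac{w_\lambda}{\lambda},\qquad\lambda=1,2.$$

By (3), both differences vanish. □

6.2. *Proof of Theorem 1.* If $\bar x$ is natural for both diffusions, (4) makes both $\psi_{i,\lambda}$ balanced for the common law of the data. Lemmas 1 and 2 then give the result.

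It remains to exclude the case where the gaps are at most $D$ and $\bar x$ is an entrance boundary for the second diffusion. Fix $z<z'$. For that diffusion,

$$\sup_{x\ge z}E_x[H_z]=\int_z^{\bar x}S\pi-S(z)\int_z^{\bar x}\pi<\infty .$$

So there are $t_0$ and $\kappa>0$ with the following property. From any $x\ge z$, with probability at least $\kappa$, the process reaches $z$ by time $t_0$ and then stays below $z'$ for a further time $D$.

Let $E_n$ be the event that $Y_k<z'$ for some $k$ with $0<\tau_k-\tau_n\le t_0+D$. The second model gives $P(E_n\mid\mathcal G_n)\ge\kappa$ on $\{Y_n>z'\}$. The first gives $P(E_n\mid\mathcal G_n)\le P_{Y_n}(H_{z'}\le t_0+D)$ on the same set. By (4), this bound is less than $\kappa$ when $Y_n$ is near enough to $\bar x$. By Lemma 1, that happens with positive probability for some $n$, which is a contradiction. □

6.3. *Proof of Theorem 2.* Let $p_t(x,y)$ be the transition density with respect to $\pi$. We first show that

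$$\sup_{x,y}|p_t(x,y)-1|\to0\qquad\text{as }t\to\infty. \tag{9}$$

Related criteria are given by Kavian, Kerkyacharian and Roynette (1993).

Put $R=(1+S^2)^{1/4}$ and $J=(\sigma s/S)^2$. At both boundaries, $AR=-\{\frac18+o(1)\}JR$. Also $|S|\pi\,dx=2J^{-1}|d\log|S||$, and this measure is finite near each boundary. By (H), $J$ is eventually monotone, so it increases to infinity toward each boundary.

Express $J$ near each boundary as a function of $R$, take the smaller of the two functions, and divide by 16. Extending by zero for small arguments, we obtain a nondecreasing $\Phi\ge0$ such that

$$AR\le C-R\,\Phi(R),\qquad\sum_{j\ge j_0}\frac1{\Phi(2^{j-1})}<\infty\quad\text{for large }j_0 .$$

Let $e(t)=E_x[R(X_t)]$. Restricting to the event $\{R(X_t)\ge e(t)/2\}$ shows that $E_x[R\Phi(R)(X_t)]\ge\frac12e(t)\Phi(e(t)/2)$. By Itô's formula and Fatou's lemma, for $r<t$,

$$e(t)\le e(r)+\int_r^t\big\{C-\tfrac12e(u)\Phi(e(u)/2)\big\}\,du .$$

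If $j_0$ is large, $e$ decreases while it is at least $2^{j_0}$. During this descent, it spends time at most $4/\Phi(2^{j-1})$ in $[2^j,2^{j+1})$. It therefore falls below $2^{j_0}$ before a time $t_1$ that does not depend on $x$. Since $e(t)-Ct$ is nonincreasing, $P_{t_1}R$ is bounded.

For $f\in L^2(\pi)$, the spectral theorem gives $\int\{(P_1f)'\}^2/s\le\|f\|_2^2$. The Cauchy–Schwarz inequality then gives $|P_1f|\le C\|f\|_2R$. Hence $P_{t_1+1}$ is bounded from $L^2(\pi)$ to $L^\infty$ and, by symmetry, from $L^1(\pi)$ to $L^2(\pi)$. It is Hilbert–Schmidt, so the semigroup has a spectral gap. Composing these three bounds proves (9).

Now let $p^{(1)}=p_\Delta$ and $p^{(2)}=p_{c\Delta}$ be the densities of the two diffusions at lag $\Delta$. For large $\Delta$, both lie in $[3/4,5/4]$. Thus

$$k=p^{(1)}+p^{(2)}-\tfrac32\qquad\text{satisfies}\qquad0\le k\le\min(p^{(1)},p^{(2)}).$$

Sample diffusion $i$ as follows. After an observation $x$, inspect the state $y$ at lag $\Delta$ and record it with probability $k(x,y)/p^{(i)}(x,y)$. If it is not recorded, record the state at lag $2\Delta$.

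An observation at lag $\Delta$ has subdensity $k$ in both models. With $j\neq i$, an observation at lag $2\Delta$ has subdensity

$$\int\{\tfrac32-p^{(j)}(x,y)\}\,p^{(i)}(y,z)\,\pi(y)\,dy=\tfrac32-p_{(1+c)\Delta}(x,z),$$

which does not depend on $i$ either. Each subdensity has mass $1/2$ for every $x$. □

6.4. *Regularity in the parameter.* Let $\mathcal D$ be the set of $C^2$ functions with compactly supported derivative. Call $g$ *centered* if $\int g\pi=0$. For a unit vector $e$, let $\partial_e$ denote the derivative in $\beta$ in that direction, and put

$$\chi=\partial_e\log\sigma^2,\qquad\zeta=\partial_e\mu-\chi\mu,\qquad Lg(z)=\chi(z)g(z)+\zeta(z)s(z)\int_{\underline x}^zg\pi .$$

LEMMA 3. *Under Assumption 3, the following hold.*

1. *The boundary $+\infty$ is natural. With $V(x)=1+(x-x_+)_+^3$, we have $|\chi|\psi+|\zeta|\psi'\le C\psi V$ and $P_t(\psi V)\le e^{Ct}\psi V$.*
2. *For bounded centered $g$, $\|Lg\|_\infty\le C\|g\|_\infty$.*
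3. *For $f\in\mathcal D$, the function $P_t^\beta f(y)$ and its derivative in $\beta$ are bounded and continuous on $B\times[0,D]\times\mathcal S$, and*

$$\partial_eP_tf=\int_0^tP_u\,L\,P_{t-u}Af\,du. \tag{10}$$

PROOF. We have $(1/s)'=\mu\pi$. For $x\ge x_+$, this gives $1/s(x)\ge\int_x^\infty|\mu|\pi\ge b(x)\int_x^\infty\pi$. The same argument applies on $(\underline x,x_-]$, and the coefficients are uniformly controlled on $[x_-,x_+]$. So, uniformly in $\beta$,

$$s(x)\int_{\underline x}^x\pi\le\frac C{b(x)}\quad(x\le x_+),\qquad s(x)\int_x^\infty\pi\le\frac C{b(x)}\quad(x\ge x_+). \tag{11}$$

Since $|\chi|\le C$ and $|\zeta|\le Cb$, part 2 follows.

For part 1, let $w$ be a positive solution, on a half-line, of the Riccati equation in (2) with $\lambda\ge0$. Put $\bar w=Mx/\sigma^2$. Assumption 3 gives $\sigma^2\le Cx^2$ and $\bar w'\ge-Cx\bar w/\sigma^2$. At any point where $w=\bar w$, we have $w'\le(C-M)x\bar w/\sigma^2$. For large $M$, therefore, $w$ starts below $\bar w$ and cannot cross it.

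Taking $w=s/S$ and $\lambda=0$ gives $S\pi\ge1/(Cx)$ for large $x$, so $+\infty$ is natural. Taking $w=w_\lambda$ gives $\sigma^2w_\lambda\le Cx$ on $[x_+,\infty)$. Hence

$$A(\psi V)=\psi\,(\lambda V+AV+\sigma^2w_\lambda V')\le C\psi V,$$

which bounds $P_t(\psi V)$. Also $|\zeta|\psi'\le Cx^2\psi$ on $[x_+,\infty)$. To the left of $x_+$, (2) and (11) give $|\zeta|\psi'\le C\psi$.

For part 3, put $v(t,\cdot)=P_t^\beta f$. From $f=G_1(f-Af)$ we get $v=G_1P_t(f-Af)$. Thus $v$ is $C^2$ in space, with $Av=\partial_tv=P_tAf$. Since $Av$ is $\pi$-integrable, $v'/s$ has limits at the boundaries. These limits are zero, because $v$ is bounded and $S$ is not. Hence $v'=s\int_{\underline x}^{\cdot}(P_tAf)\pi$, the function $P_tAf$ is centered, and $|v'|\le C/b$ by (11).

With $r=\sigma^2_{\beta'}/\sigma^2_\beta-1$, we have

$$(A_{\beta'}-A_\beta)v=r\,A_\beta v+(\mu_{\beta'}-\mu_\beta-r\mu_\beta)v',$$

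which is bounded by $C|\beta'-\beta|$. Itô's formula gives

$$P_t^{\beta'}f-P_t^\beta f=\int_0^tP_u^{\beta'}(A_{\beta'}-A_\beta)v(t-u,\cdot)\,du .$$

So $P_t^\beta f$ is uniformly Lipschitz in $\beta$. It follows that $P_t^\beta(y,\cdot)$ is weakly continuous in $(\beta,t,y)$.

Take $\beta'=\beta+\epsilon e$ and divide by $\epsilon$. The function $\epsilon^{-1}(A_{\beta'}-A_\beta)v$ is bounded and converges locally uniformly to $LP_{t-u}Af$, which proves (10). Finally, $v$ and $A_\beta v$ are jointly continuous in $(\beta,t,y)$. So is $v'$, by the linear differential equation on compact intervals. The right side of (10) is therefore bounded and jointly continuous. □

6.5. *Limit laws of sampling schemes.* In this subsection, unmarked quantities are evaluated at $\beta_0$. Let $\nu=\nu_0(dx)K(x,dt,dy)$ be a probability on $\mathcal S\times(0,D]\times\mathcal S$, and define

$$U(x,du,dz)=\Big\{P_u(x,dz)-\int_{t\le u}K(x,dt,dy)P_{u-t}(y,dz)\Big\}\,du .$$

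Call $\nu$ *admissible* if its first and third marginals coincide and have full support, and $U(x,\cdot)\ge0$ for $\nu_0$-almost every $x$. When $K$ comes from a stopping time, $U$ is the expected occupation measure before that time.

For bounded $\varphi(u,z)$ that vanishes for large $u$, put $v_\varphi(t,y)=\int_0^\infty P_u\varphi(t+u,\cdot)(y)\,du$. Then

$$U\varphi(x)=v_\varphi(0,x)-\int K(x,dt,dy)\,v_\varphi(t,y). \tag{12}$$

LEMMA 4. *Let Assumption 3 hold and let $\nu$ be admissible. Then $\int h(\beta)\,d\nu=0$ if and only if $\beta=\beta_0$. Also, $\int\partial_eh(\beta_0)\,d\nu\ne0$ for every unit vector $e$.*

PROOF. Statements about $x$ hold $\nu_0$-almost everywhere. The stationary chain with one-step law $\nu$ avoids any fixed null set. Its samples are dense, and $\tau_n\to\infty$ by the ergodic theorem.

*The zeros.* For $u>D$, the measure in braces in the definition of $U$ has total mass zero. Being nonnegative, it vanishes for almost every such $u$. Letting $u\downarrow D$ shows that

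$$\int K(x,dt,dy)P^\beta_{D-t}(y,\cdot)=P^\beta_D(x,\cdot) \tag{13}$$

holds at $\beta=\beta_0$. By the choice of the $g_k$ and $f_i$, equation (13) at any $\beta$ is equivalent to $\int h(\beta)\,d\nu=0$.

Suppose that (13) holds at $\beta$. Integrate $\psi^\beta_\lambda$ against both sides and use (4). This shows that $\psi^\beta_\lambda$ is $\lambda$-balanced for the stationary chain, and the same is true at $\beta_0$. Lemma 2 and Assumption 3 give $\beta=\beta_0$.

*The derivative.* Suppose that $\int\partial_eh(\beta_0)\,d\nu=0$. By (10), $\partial_eP_{D-t}f=v_\varphi(t,\cdot)$ with $\varphi(u,\cdot)=1_{\{u\le D\}}LP_{D-u}Af$. Thus (12) gives

$$\int U(x,du,dz)\,LP_{D-u}g(z)=0 \tag{14}$$

for $g=Af_i$. By linearity and part 2 of Lemma 3, (14) holds for $g=Af$ simultaneously for all $f\in\mathcal D$. These $g$ are exactly the centered continuous functions with compact support: take $f'=s\int_{\underline x}^{\cdot}g\pi$.

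Fix $\lambda>0$. Because $\int^\infty\psi\pi=\infty$, there are such functions $\tilde g_n$ with $|\tilde g_n|\le\psi$ and $\tilde g_n\to\psi$ pointwise. To construct them, cut $\psi$ off outside a large compact interval, and subtract a function of the same integral, at most $\psi$, supported farther to the right.

By (4), $|P_u\tilde g_n|\le e^{\lambda u}\psi$ and $P_u\tilde g_n\to e^{\lambda u}\psi$. By (2), $LP_u\tilde g_n\to e^{\lambda u}q$, where

$$q=L\psi=\psi\,(\chi+\zeta w_\lambda/\lambda).$$

Moreover, for $u\le D$,

$$|LP_u\tilde g_n|\le e^{\lambda D}(|\chi|\psi+|\zeta|\psi'/\lambda)\le C\psi V.$$

This bound is $U(x,\cdot)$-integrable, by Lemma 3 and the inequality $0\le U\le 1_{\{u\le D\}}P_u\,du$. We may therefore pass to the limit in (14). With $U_\lambda(x,dz)=\int e^{-\lambda u}U(x,du,dz)$, we obtain $U_\lambda q^+=U_\lambda q^-$.

Let $K_\lambda(x,dy)=\int e^{-\lambda t}K(x,dt,dy)$. The definition of $U$ gives $G_\lambda=U_\lambda+K_\lambda G_\lambda$. Since $\tau_n\to\infty$, we have $K_\lambda^n1\to0$, so $G_\lambda=\sum_{n\ge0}K_\lambda^nU_\lambda$. Consequently $G_\lambda q^+=G_\lambda q^-$ on a dense set.

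By (H), $q$ is eventually of one sign or zero at $+\infty$. By Lemma 3, it is bounded on every $(\underline x,z]$. So one of $q^\pm$ is bounded, and both potentials are finite on the dense set. The Green function has the form $\psi(x\wedge z)\phi(x\vee z)\pi(z)$, with $\phi$ a decreasing solution of $A\phi=\lambda\phi$. Hence the potentials are finite everywhere, are $C^2$, and satisfy $(\lambda-A)G_\lambda q^\pm=q^\pm$.

It follows that $q=0$, that is, $\chi+\zeta w_\lambda/\lambda=0$. Using two values of $\lambda$ and (3), we get $\chi=\zeta=0$. This contradicts part 3 of Assumption 3. □

6.6. *Proof of Theorem 3.* We have $T/D-1\le N_T\le T/\delta$. By (6), Doob's inequality and $\|h\|\le1$,

$$P\{Q_T(\beta_0)>r\}\le\frac T{\delta r}. \tag{15}$$

This proves the coverage statement.

Let $\nu_T$ be the empirical law of $Z_1,\ldots,Z_{N_T}$. Its first and third marginals differ by $O(1/T)$. The next three estimates hold uniformly over $\mathcal R$.

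(i) A window $[i\delta,(i+1)\delta)$ contains at most one sampling time. By the ergodic theorem for $X$, for compact $F\subset\mathcal S$,

$$\nu_T(x\notin F)\le\frac D\delta\,P_\pi(X\text{ leaves }F\text{ during }[0,\delta])+o_p(1).$$

The probability on the right tends to zero as $F\uparrow\mathcal S$.

(ii) A window $(iD,(i+1)D]$ contains at least one sampling time. For a nondegenerate compact interval $I$,

$$\nu_T(x\in I)\ge\frac\delta D\,P_\pi(X\text{ stays in }I\text{ during }[0,D])-o_p(1).$$

The probability on the right is positive.

(iii) Let $g$ and $\varphi$ be nonnegative, continuous and compactly supported. Then $v_\varphi$ is bounded and continuous. By optional stopping, the variables $g(Y_{n-1})\{v_\varphi(0,Y_{n-1})-v_\varphi(\Delta_n,Y_n)\}$ have nonnegative conditional means. Doob's inequality gives

$$\int g(x)\{v_\varphi(0,x)-v_\varphi(t,y)\}\,d\nu_T\ge-o_p(1).$$

Take any sequence of horizons tending to infinity, with any scheme for each, and realize them on one product space. Restrict $F$ to a countable exhaustion, $I$ to rational intervals, and $g,\varphi$ to countable dense families. Along a subsequence, all the $o_p(1)$ terms tend to zero almost surely. Along it, almost surely, $(\nu_T)$ is tight by (i), and each limit point is admissible by (ii), (iii) and (12).

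Put

$$c_T=\inf_{\beta\ne\beta_0}\frac{\|\int\{h(\beta)-h(\beta_0)\}\,d\nu_T\|}{|\beta-\beta_0|}.$$

We claim that $\liminf c_T>0$ almost surely along the subsequence. Otherwise, for a given outcome, we can pass to a further subsequence on which the ratio at some $\beta_T$ tends to zero and

$$\nu_T\to\nu,\qquad\beta_T\to\beta^*,\qquad\frac{\beta_T-\beta_0}{|\beta_T-\beta_0|}\to e .$$

If $\beta^*\ne\beta_0$, then $\int h(\beta^*)\,d\nu=\int h(\beta_0)\,d\nu=0$. If $\beta^*=\beta_0$, the mean value formula and part 3 of Lemma 3 give $\int\partial_eh(\beta_0)\,d\nu=0$. Both conclusions contradict Lemma 4.

The original sequence was arbitrary, so $1/c_T=O_p(1)$ uniformly over $\mathcal R$. For every $\beta$,

$$|\beta-\beta_0|\le\frac{Q_T(\beta)^{1/2}+Q_T(\beta_0)^{1/2}}{c_TN_T}.$$

Apply this to $\tilde\beta_T$ and to the points of $\mathcal C_T$, and use (15). □

6.7. *Proof of Theorem 4.* Stability gives $N_T/T\to1/E[\Delta]$. The limit $\nu$ has equal first and third marginals. They have full support by the counting argument in (ii), and $U\ge0$ by (iii). Thus $\nu$ is admissible. By Lemma 4, the null spaces of the $\Gamma_m$ decrease to $\{0\}$, so $\Gamma_m$ has rank $d$ for large $m$.

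Lemma 3 gives $\hat\Gamma\to\Gamma_m$ and $\hat\Sigma\to\Sigma_m$ in probability. Together with (7) and the mean value formula, it gives

$$\hat\beta_{T,m}-\beta_0=-I_m^{-1}\Gamma_m'\Sigma_m^{-1}\frac1{N_T}\sum_{n\le N_T}h^{(m)}(Z_n;\beta_0)+o_p(T^{-1/2}). \tag{16}$$

The summands are bounded martingale differences whose empirical second moment tends to $\Sigma_m$. The functional martingale central limit theorem, evaluated at $N_T$, gives the limit law. Finally, $e'I_me=\sup_c\{2c'\Gamma_me-c'\Sigma_mc\}$ is nondecreasing in $m$. □

6.8. *Proof of Theorem 5.* Write $\bar\nu(dx,dy)=\nu_0(dx)P_D(x,dy)$. On $\{t=D\}$, the measure $\nu$ lies between $e^{-\Lambda D}\bar\nu$ and $\bar\nu$. Since $\bar\nu$ has full support and the $g_k$ are linearly independent, every $\Sigma_m$ is nonsingular. The scheme is stable by the ergodic theorem, so Theorem 4 applies.

*Local asymptotic normality.* In the experiment of part 2 of Assumption 4, mark each Poisson point independently with probability $\rho(1+u'a)/\Lambda$. The first marked point, or $D$ if there is none, produces an observation with intensity $\rho(1+u'a)$. The likelihood of the marked experiment is the product of a factor in $\beta$ and a conditional factor in $u$. Both are differentiable in quadratic mean, and so is their product. This property is inherited by any function of the data [Le Cam and Yang (1988)], and in particular by $Z_1$.

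For a stationary ergodic Markov chain, quadratic mean differentiability of the transition law implies local asymptotic normality [Roussas (1972)]. The expansion is uniform over partial sums, so it applies at the stopping time $N_T+1$ [compare Müller, Schick and Wefelmeyer (2008)]. By the convolution theorem [Bickel, Klaassen, Ritov and Wellner (1993)], it remains to compute the efficient information.

Let $\ell$ be the score for $\beta$. For scalar $a$, the nuisance score is

$$\ell_a=E\Big[a(Z_1)1_{\{\Delta_1<D\}}-\int_0^{\Delta_1}(a\rho)(Y_0,t,X_t)\,dt\ \Big|\ Z_1\Big].$$

Differentiating (6) in $\beta$ and in $u$ gives

$$\int h^{(m)}\ell'\,d\nu=-\Gamma_m,\qquad\int h^{(m)}\ell_a\,d\nu=0. \tag{17}$$

With (16) and Le Cam's third lemma, this shows that $\hat\beta_{T,m}$ is regular.

By optional stopping, the map from $f$ to the function (8) is a contraction from $L^2(\bar\nu)$ to $L^2(\nu)$. The products $g_k(x)f_i(y)$ and the functions of $x$ alone span a dense subspace of $L^2(\bar\nu)$. Hence $\mathcal M$ is the closed span of the $h_j$. By (17), it is orthogonal to all the $\ell_a$.

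*The orthogonal complement of the nuisance scores.* Conversely, let $\xi\in L^2(\nu)$ have conditional mean zero given $x$, and be orthogonal to every $\ell_a$. We show that $\xi\in\mathcal M$. Put $f(x,y)=\xi(x,D,y)$, which is in $L^2(\bar\nu)$, and

$$\xi_0(x,t,y)=\xi(x,t,y)-P_{D-t}f(x,\cdot)(y).$$

Then $\xi_0$ vanishes at $t=D$ and is still orthogonal to every $\ell_a$. Define

$$\bar\xi(x,t,y)=E[\xi_0(Z_1)\mid Y_0=x,\ \Delta_1>t,\ X_t=y].$$

The formula for $\ell_a$ and the Markov property give

$$0=\int\xi_0\ell_a\,d\nu=\int_{t<D}a\,(\xi_0-\bar\xi)\,d\nu$$

for every bounded $a$. On $\{t<D\}$, the density of $\nu$ with respect to $\nu_0(dx)\,dt\,P_t(x,dy)$ lies between $e^{-\Lambda D}\rho$ and $\rho$. So $\rho\xi_0=\rho\bar\xi$ almost everywhere for the latter measure.

For almost every $x$, the function $n(t)=E_x|\bar\xi(x,t,X_t)|$ therefore satisfies

$$n(t)\le\int_t^DE_x|(\rho\xi_0)(x,r,X_r)|\,dr\le\Lambda\int_t^Dn(r)\,dr .$$

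The middle term is at most $e^{\Lambda D}E[|\xi_0|\mid Y_0=x]$, which is finite. Gronwall's lemma gives $n=0$, and hence $\xi_0=0$ in $L^2(\nu)$. Since $\xi$ has conditional mean zero, $P_Df(x,\cdot)(x)=0$. Thus $\xi$ has the form (8).

The efficient score is therefore the projection of $\ell$ on $\mathcal M$. By (17), the projection of $\ell$ on the span of $h_1,\ldots,h_m$ has covariance $I_m$. The efficient information per observation is $\lim I_m$, and the variance bound per unit of time is $\Omega_*$. □

6.9. *Proof of Theorem 6.* Take $\lambda=1$, and let $G^i$ be the resolvent of $A_i$. Let $A^0$ be an Ornstein–Uhlenbeck generator with constants $(\theta,\sigma)$. For a homogeneous harmonic polynomial $Q$ of degree $k$, the function

$$\varphi_Q(x)=Q(x)\;{}_1F_1\Big(\frac{k+1/\theta}2;\ k+\frac p2;\ \frac{\theta|x|^2}{\sigma^2}\Big)$$

solves $A^0\varphi_Q=\varphi_Q$. Write $\varphi_*$ for the case $Q=1$. The asymptotics of Kummer's function give

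$$\varphi_*(x)\sim Ce^{\theta|x|^2/\sigma^2}|x|^{1/\theta-p},\qquad|\varphi_Q|\le C_Q\,\varphi_* . \tag{18}$$

So the linear span of the $\varphi_Q$ is spanned by its nonnegative elements.

For $\varphi$ in the span associated with $A_i^0$, put $J_i\varphi=\varphi+G^i(A_i-A_i^0)\varphi$. Then $A_iJ_i\varphi=J_i\varphi$, and $J_i\varphi-\varphi$ is bounded. The function $\Psi=e^{\theta_i|x|^2/\sigma_i^2}(1+|x|^2)^N$ satisfies $A_i\Psi\le C\Psi$, and $J_i\varphi/\Psi\to0$ at infinity if $N$ is large. The local martingale $e^{-t}J_i\varphi(X_t)$ is therefore uniformly integrable over bounded stopping times, and is a martingale. Hence $J_i\varphi$ is 1-balanced when $\varphi\ge0$.

Let $u_i=J_i\varphi_*$, with $\varphi_*$ built from $(\theta_i,\sigma_i)$. If these pairs differ, (18) shows that, after relabeling, $u_2/u_1\to0$ at infinity. Part 1 of Lemma 2 then gives $u_2\le cu_1$ for every $c>0$, which is impossible. So $A_1^0=A_2^0=A^0$.

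Now $J_1\varphi-J_2\varphi$ is bounded. The same lemma gives $J_1\varphi=J_2\varphi$ for $\varphi\ge0$, and then for every $\varphi$ in the span. Consequently,

$$(A_1-A_2)J_1\varphi=0. \tag{19}$$

We finish with a duality argument of Runge type. Suppose that both generators equal $A^0$ on $\{|x|\ge r\}$, and fix $z$ with $|z|<r$. Define the distributions

$$\ell(u)=(A_1-A_2)u(z),\qquad\omega(g)=\ell(G^1g).$$

Then $(1-A_1^*)\omega=\ell$.

Let $g(x)=\gamma(|x|)Q(x)$, with $\gamma$ smooth and compactly supported in $(r,\infty)$, and let $G^0$ be the resolvent of $A^0$. By rotational invariance, $G^0g=c\varphi_Q$ near $\{|x|\le r\}$ for some constant $c$. The identity $G^1g=G^0g+G^1(A_1-A^0)G^0g$ shows that $G^1g=cJ_1\varphi_Q$ there. Thus $\omega(g)=0$ by (19). Such $g$ span a dense set of test functions on $\{|x|>r\}$, so $\omega$ vanishes on that set.

Off $z$, the distribution $\omega$ solves a homogeneous elliptic equation with smooth coefficients. A solution that vanishes on an open set vanishes on the whole connected domain [Aronszajn (1957)]. So $\omega$ is supported at $z$. If $\omega\neq0$, ellipticity implies that the order of $\ell$ exceeds that of $\omega$ by two. Since $\ell$ has order at most two, $\omega=c\,\delta_z$ and $\ell(u)=c\,(u-A_1u)(z)$. Taking $u=1$ gives $c=0$. Hence $\ell=0$, and the coefficients of $A_1$ and $A_2$ agree at $z$. □

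**7. Conclusions.** For a scalar diffusion with regular tails, the boundary classification decides whether a model for the sampling times can be dispensed with. With a natural boundary, the coefficients are identified under every scheme with bounded gaps. In the parametric models of Assumption 3, they can then be estimated at the usual rate, uniformly over such schemes. With two entrance boundaries, some restriction on the scheme or on the model is unavoidable.

Three questions remain open. We do not know whether the regularity of the tails can be removed from Corollary 1. The constants in Theorem 3 come from a compactness argument, and we have not determined how they grow with $D$. Finally, the efficiency bound is proved for bounded intensities. Schemes triggered by the hitting of a barrier are covered by Theorem 3, but may admit smaller variances than $\Omega_*$.
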